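\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Weight one Jacobi forms and symmetric orbifolds]
{Weight one Jacobi forms and the holographic landscape of symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

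\begin{abstract}
The elliptic genus of a symmetric product orbifold has supergravity-like growth when the elliptic genus of its seed is a so-called slow growing weak Jacobi form. We determine, for every central charge, all slow growing forms which obey the unitarity bounds of the $N=2$ algebra. The central charges below six that occur are those of Landau--Ginzburg models in two variables, and below three the ADE minimal models furnish a basis. We disprove the conjecture of Belin, Benjamin, Castro, Harrison, and Keller that the minimal models account for all new forms below three even without the unitarity bounds. We also apply the classification to the question of whether slow growth forces a marginal deformation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

In 1997, Dijkgraaf, Moore, Verlinde, and Verlinde \cite{DMVV} expressed the elliptic genera of the symmetric products of a superconformal field theory in terms of the elliptic genus of the theory itself, which is called the seed. Soon afterwards, de Boer \cite{dB} found that when the seed is a K3 sigma model, the light states counted by a large symmetric product match those of a supergravity theory. Such a match requires extensive cancellation. For almost every seed the number of light states grows exponentially \cite{BKKP}, which is much too fast for supergravity. The exceptional seeds make up the holographic landscape of \cite{BCKM1}, and the problem of describing their elliptic genera is a problem about Jacobi forms.

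To formulate it, consider a compact unitary $N=(2,2)$ theory of central charge $c$. As in \cite{BBCHK}, we suppose that its elliptic genus $Z_{\rm EG}$ becomes a weak Jacobi form of weight zero once the charges are multiplied by a positive integer $\kappa$. This rescaling is called unwrapping, and we write (throughout $q:=e^{2\pi i\tau}$ and $\zeta:=e^{2\pi iz}$)
\begin{equation}\label{eqn:fourier}
\phi(\tau;z):=Z_{\rm EG}(\tau;\kappa z)=\sum_{n\geq0,\ \ell\in\Z}a(n,\ell)q^n\zeta^\ell.
\end{equation}
The vacuum contributes to the coefficient $a(0,b)$, where $b:=c\kappa/6$. Thus the index $t$ of $\phi$ and the central charge are given by two positive integers,
\[
t=b\kappa,\qquad c=\frac{6b}{\kappa}.
\]
We keep this notation throughout the paper.

\begin{definition}
A weak Jacobi form of weight zero and index $t$ is called \emph{$N$-regular} if $n+\ell x+tx^2\geq0$ whenever $a(n,\ell)\neq0$ and $x\in\frac1N\Z$.
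\end{definition}

Belin, Castro, Keller, and M\"uhlmann \cite{BCKM1,BCKM2} showed that the growth in the symmetric product is decided by a simple test (see \cite[(2.12)]{BBCHK}). In our terminology, $\phi$ has \emph{slow growth} if it is $b$-regular. Let $U_{t,b}$ denote the space of $b$-regular forms of index $t$ in which no term has polarity $\ell^2-4tn$ greater than $b^2$.

Slow growth forces $c\leq6$. Belin, Benjamin, Castro, Harrison, and Keller \cite{BBCHK} proved that it holds for the $N=2$ minimal models, which have $c<3$, and they found further examples among the Kazama--Suzuki models. Benjamin, Bintanja, Castro, and Hollander \cite{BBCH} determined the tensor products of minimal models for which it holds. Keller and Quinones \cite{KQ} constructed slow growing theta quotients and computed $\dim U_{t,b}$ for $t\leq61$. As far as we know, no classification has been available beyond such families and tables. For $c<3$, one was proposed in \cite[\S4.1]{BBCHK}. Call a form \emph{old} if it is a sum of functions $\psi(\tau;pz)$, where $p\geq2$ and $\psi$ is a weak Jacobi form.

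\begin{conjecture*}[Belin--Benjamin--Castro--Harrison--Keller]
If $b\mid t$ and $6b^2/t<3$, then $U_{t,b}$ is spanned by old forms and unwrapped elliptic genera of minimal models.
\end{conjecture*}

The definition of $U_{t,b}$ leaves out a constraint that every unitary theory obeys. In the Ramond sector of the $N=2$ algebra, the operators
\[
\tfrac12\left\{G^+_m,G^-_{-m}\right\}=L_0-\tfrac{c}{24}+mJ_0+\tfrac c6m^2\qquad(m\in\Z)
\]
are non-negative (see \cite{BFK}). In (\ref{eqn:fourier}) we have $n=L_0-c/24$ and $\ell=\kappa J_0$, so these unitarity bounds say exactly that $\phi$ is $\kappa$-regular. Slow growth and unitarity are therefore conditions of the same shape, and we define
\[
V(b,\kappa):=\left\{\phi\text{ of index }b\kappa\colon \phi\text{ is $b$-regular and $\kappa$-regular}\right\}.
\]
This is a subspace of $U_{t,b}$ by Lemma \ref{lem:const} below. It contains the unwrapped elliptic genus of every unitary seed of slow growth with parameters $b$ and $\kappa$.

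Our main result determines this space. To state it, we require the theta function
\begin{equation}\label{eqn:theta}
\theta(\tau;z):=\left(\zeta^{\frac12}-\zeta^{-\frac12}\right)\prod_{n\geq1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2}
\end{equation}
and its logarithmic derivative $Z:=\frac1{2\pi i}\partial_z\log\theta$. For a non-zero integer $d$, set $\theta_d(\tau;z):=\theta(\tau;dz)$ and $Z_d(\tau;z):=Z(\tau;dz)$.

\begin{theorem}\label{thm:main}
Suppose that $r:=\kappa-b$ is positive, and let $\D$ be the set of positive integers which divide $b$ or $\kappa$. Then $V(b,\kappa)$ consists precisely of the functions
\begin{equation}\label{eqn:main}
\phi=\frac{\theta_b\theta_\kappa}{\theta_r}\sum_{d\in\D}\alpha_dZ_d,
\end{equation}
where the $\alpha_d$ are complex numbers subject to the following conditions:
\begin{itemize}
\item[(i)] We have $\sum_{d\in\D}d\alpha_d=0$.
\item[(ii)] If $r\nmid b$, then for every integer $m$ we have
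\[
\sum_{d\equiv m\ (\mathrm{mod}\ r)}\alpha_d=\sum_{d\equiv -m\ (\mathrm{mod}\ r)}\alpha_d.
\]
\end{itemize}
The $\alpha_d$ are determined by $\phi$, and $a(0,b)=\frac12\sum_{d\in\D}\alpha_d$.
\end{theorem}

A closed formula for the dimension is given in Corollary \ref{cor:dim}. At the endpoint $c=6$ the two regularity conditions coincide, and the answer involves all modular forms of weight one, including the cusp forms.

\begin{theorem}\label{thm:six}
For every $b\geq1$, the map $\phi\mapsto\left(\phi(\tau;\tfrac1N),\partial_z\phi(\tau;\tfrac1N)\right)_{N\mid b}$ is an isomorphism
\[
U_{b^2,b}=V(b,b)\longrightarrow\bigoplus_{N\mid b}\Big(\C\oplus M_1(\Gamma_1(N))\Big).
\]
\end{theorem}

The theories with $3\leq c\leq 6$ are not classified. Nevertheless, Theorem \ref{thm:main} pins down the central charges of those with slow growth, under the assumption, made also in \cite{BBCHK,BBCH}, that the vacuum coefficient $a(0,b)$ is non-zero.

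\begin{theorem}\label{thm:charges}
Let $c>0$. There exists a form $\phi\in V(b,\kappa)$ with $a(0,b)\neq0$, for some $b$ and $\kappa$ with $6b/\kappa=c$, if and only if $c=6$ or
\begin{equation}\label{eqn:charges}
c=6\left(1-\frac{i+j}{ij+\delta}\right)
\end{equation}
for some positive integers $i,j$ and some $\delta\in\{0,j,i+j\}$. These values form a well-ordered set, whose limit points are $6$ and the numbers $6k/(k+1)$ for $k\geq1$.
\end{theorem}

The three cases of (\ref{eqn:charges}) are the central charges of the Landau--Ginzburg models with superpotentials $X^i+Y^j$, $X^{i+1}Y+Y^j$, and $XY(X^i+Y^j)$. Our next result settles the conjecture above. It is false as stated, but it holds in a stronger form once the unitarity bounds are imposed.

\begin{theorem}\label{thm:ADE}
The following are true:
\begin{itemize}
\item[(i)] If $6b/\kappa<3$, then the unwrapped elliptic genera of the minimal models with parameters $b$ and $\kappa$ form a basis of $V(b,\kappa)$.
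\item[(ii)] The function $\theta_5\theta_{12}/(\theta_2\theta_3)$ belongs to $U_{78,6}$, and it is not a linear combination of old forms and unwrapped elliptic genera of minimal models. Moreover, the codimension of such combinations in $U_{b(2b+1),b}$ is unbounded as $b$ varies.
\end{itemize}
\end{theorem}

Part (i) may be compared with the ADE classification of Cappelli, Itzykson, and Zuber \cite{CIZ}, in which multiplicities are required to be non-negative integers. Here nothing is assumed about the signs or the integrality of the coefficients.

Our last application concerns deformations. A symmetric product can be moved towards a supergravity point only if it has a single-trace twisted modulus. By \cite[\S2.4]{BBCHK}, such a modulus of twist $L\geq2$ comes from a Ramond ground state of the seed with charge $1-cL/6$. The elliptic genus records these states through the number
\[
M(\phi):=\sum_{L\geq2}a(0,\kappa-Lb).
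\]
If all ground states have equal left and right charges, then $a(0,\ell)\geq0$ for all $\ell$, and $M(\phi)$ is the number of these moduli of chiral type. The authors of \cite{BBCH} ask whether slow growth implies the existence of a modulus. They call a theory which violates this implication a theory of type IV, and they found none that is unitary.

\begin{theorem}\label{thm:moduli}
Let $\phi\in V(b,\kappa)$ satisfy $a(0,\ell)\geq0$ for all $\ell$. If $c$ is not of the form $6k/(k+1)$ with $k\geq2$, then $M(\phi)\geq a(0,b)$. On the other hand, for $c=4$ there is a form $\phi_*=\zeta^{-2}+6+\zeta^2+O(q)$ in $V(2,3)$, and $M(\phi_*)=0$.
\end{theorem}

The form $\phi_*$ is the elliptic genus of a $\Z/3\Z$ orbifold of four copies of the $A_2$ minimal model, so this orbifold is a theory of type IV. See \S\ref{sec:moduli} for this interpretation. Our theorems are statements about Jacobi forms, and no physical reasoning enters their proofs.

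The proof of Theorem \ref{thm:main} trades $\phi$ for a form of weight one which is determined by its singularities. Such a passage to weight one is familiar from the study of the K3 elliptic genus (see, for example, \cite{BDR,DMZ}), where it leads to mock Jacobi forms. What is special here is the identity $2b\kappa=b^2+\kappa^2-r^2$. Because of it, the function $\phi\,\theta_r/(\theta_b\theta_\kappa)$ has index zero, and its poles lie at those torsion points where the two regularity conditions control $\phi$.

The paper is organized as follows. In \S\ref{sec:jac} we recall the facts that we need about Jacobi forms and their values at torsion points. In \S\ref{sec:wt1} we describe the forms of weight one and index zero with constant residues. Theorems \ref{thm:main} and \ref{thm:six} are proven in \S\ref{sec:class}. In \S\ref{sec:LG} we make the connection with Landau--Ginzburg models and prove Theorems \ref{thm:charges} and \ref{thm:ADE}. Finally, in \S\ref{sec:moduli} we prove Theorem \ref{thm:moduli} and discuss its physical meaning.

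\section{Jacobi forms and theta functions}\label{sec:jac}

In this section, we fix notation and translate regularity into a growth condition. We write $e(x):=e^{2\pi ix}$. All estimates refer to the limit $\im(\tau)\to\infty$.

\subsection{Jacobi forms}

For $\gamma=(\gamma_{ij})\in\SL_2(\Z)$, set $J:=\gamma_{21}\tau+\gamma_{22}$. A \emph{meromorphic Jacobi form} of weight $k$ and index $t$ is a meromorphic function on $\HH\times\C$ such that
\begin{gather*}
\phi\left(\gamma\tau;\frac zJ\right)=J^ke\left(\frac{t\gamma_{21}z^2}{J}\right)\phi(\tau;z),\\
\phi(\tau;z+\lambda\tau+\mu)=e\left(-t(\lambda^2\tau+2\lambda z)\right)\phi(\tau;z)
\end{gather*}
for all $\gamma\in\SL_2(\Z)$ and $\lambda,\mu\in\Z$. If it has no poles, then it has a Fourier expansion $\sum a(n,\ell)q^n\zeta^\ell$. It is called a \emph{weak Jacobi form} if moreover $a(n,\ell)=0$ for $n<0$. We refer to \cite{EZ} for background.

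For $s=(x,y)\in\R^2$, let $z_s:=x\tau+y$. The \emph{order} of $s\in\Q^2$ means its order in $(\Q/\Z)^2$. Note that $x\gamma\tau+y=z_{s\gamma}/J$, and that $\SL_2(\Z)$ acts transitively on the elements of $(\Q/\Z)^2$ of any given order. If $\phi$ has weight zero, index $t$, and no poles, then we define
\begin{equation}\label{eqn:special}
\phi_s(\tau):=e(txz_s)\phi(\tau;z_s)=e(txy)\sum_{n,\ell}a(n,\ell)e(\ell y)q^{n+\ell x+tx^2}.
\end{equation}
The transformation laws give
\begin{equation}\label{eqn:specialtrans}
\phi_s(\gamma\tau)=\phi_{s\gamma}(\tau),\qquad \phi_{s+(\lambda,\mu)}=e\left(t(x\mu-y\lambda)\right)\phi_s.
\end{equation}
The least exponent on the right-hand side of (\ref{eqn:special}) is the order function studied by Gritsenko, Skoruppa, and Zagier \cite{GSZ}.

\begin{lemma}\label{lem:growth}
Let $\phi$ be as in \eqref{eqn:special}, let $x\in\Q$, and let $\rho\in\R$. Then $\phi_{(x,y)}=O(|q|^\rho)$ for every irrational $y$ if and only if $n+\ell x+tx^2\geq\rho$ whenever $a(n,\ell)\neq0$. In particular, if $\phi_{(x,y)}$ is bounded for all $x\in\frac1N\Z$ and all irrational $y$, then $\phi$ is an $N$-regular weak Jacobi form.
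\end{lemma}

\begin{proof}
The series (\ref{eqn:special}) is a convergent Laurent series in a root of $q$. It is $O(|q|^\rho)$ if and only if its coefficients with exponent less than $\rho$ vanish. Apart from the factor $e(txy)$, each of these is an absolutely convergent Fourier series in $y$, in which each frequency $\ell$ occurs at most once. Such a series vanishes for all irrational $y$ only if all of its terms do. For the last assertion, note that the case $x=0$ gives $a(n,\ell)=0$ for $n<0$.
\end{proof}

The second part of the next lemma is the observation underlying the slow growth test \cite{BCKM2} (see also \cite[\S3]{KQ}).

\begin{lemma}\label{lem:const}
If $\phi$ is $N$-regular of index $t$, then the following are true:
\begin{itemize}
\item[(i)] We have $\ell^2-4tn\leq t^2/N^2$ whenever $a(n,\ell)\neq0$.
\item[(ii)] If $N\mid t$, then $\phi_s$ is constant for every $s\in\frac1N\Z^2$.
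\end{itemize}
\end{lemma}

\begin{proof}
For (i), we use the identity
\begin{equation}\label{eqn:square}
4t\left(n+\ell x+tx^2\right)=(\ell+2tx)^2-\left(\ell^2-4tn\right)
\end{equation}
and choose $x\in\frac1N\Z$ with $|\ell+2tx|\leq t/N$. For (ii), note that by (\ref{eqn:specialtrans}) the $\phi_s$ depend only on $s$ modulo $\Z^2$, are permuted by $\SL_2(\Z)$, and are invariant under $\Gamma(N)$. They are bounded by (\ref{eqn:special}). Hence they are holomorphic modular forms of weight zero, and so they are constant.
\end{proof}

\subsection{The theta function}

By the Jacobi triple product, the function (\ref{eqn:theta}) equals
\begin{equation}\label{eqn:thetaseries}
\theta(\tau;z)=\frac1{\eta(\tau)^3}\sum_{n\in\Z}(-1)^nq^{\frac12\left(n+\frac12\right)^2}\zeta^{n+\frac12},
\end{equation}
where $\eta$ is the Dedekind eta function. It is odd in $z$, its zeros are simple and lie at the points of $\Z\tau+\Z$, and $\theta(\tau;z)=2\pi iz+O(z^3)$ as $z\to0$. It satisfies
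\begin{gather}
\theta\left(\gamma\tau;\frac zJ\right)=J^{-1}e\left(\frac{\gamma_{21}z^2}{2J}\right)\theta(\tau;z),\label{eqn:thetamod}\\
\theta(\tau;z+\lambda\tau+\mu)=(-1)^{\lambda+\mu}e\left(-\tfrac12\lambda^2\tau-\lambda z\right)\theta(\tau;z).\label{eqn:thetaell}
\end{gather}
We often omit $\tau$ from the notation.

Let $\{x\}$ be the fractional part of $x$, let $\|x\|$ be its distance to the nearest integer, and set
\[
B(x):=\tfrac12\left(\{x\}^2-\{x\}\right)=\tfrac12\left(\|x\|^2-\|x\|\right).
\]
This function is even, has period one, and vanishes on $\Z$.

\begin{lemma}\label{lem:thetagrowth}
If $s=(x,y)$ and $y$ is irrational, then
\[
\left|q^{\frac{x^2}2}\theta(z_s)\right|\asymp|q|^{B(x)},
\]
and both $Z(z_s)$ and $(\partial_zZ)(z_s)$ are bounded.
\end{lemma}

\begin{proof}
After multiplication by $q^{x^2/2}$, the $n$th term of the sum in (\ref{eqn:thetaseries}) has exponent $\frac12(n+\frac12+x)^2$. The least of these exponents is $B(x)+\frac18$. It is attained once if $x\notin\Z$. Otherwise it is attained twice, and the two terms do not cancel since $y\notin\Z$. This proves the first claim. The $z$-derivatives of $\theta$ involve the same exponents, so $\partial_z\theta/\theta$ and $\partial_z^2\theta/\theta$ are bounded at $z_s$.
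\end{proof}

\section{Jacobi forms of weight one and index zero}\label{sec:wt1}

In this section, we study linear combinations of the functions $Z_d$. The function $Z$ is the classical Eisenstein series of weight one (see \cite{Weil}). For $|\im(z)|<\im(\tau)$, the product (\ref{eqn:theta}) gives
\begin{equation}\label{eqn:Zexp}
Z(\tau;z)=-\frac12-\frac{\zeta}{1-\zeta}-\sum_{n\geq1}\sum_{m\mid n}\left(\zeta^m-\zeta^{-m}\right)q^n.
\end{equation}
Logarithmic differentiation of (\ref{eqn:thetamod}) and (\ref{eqn:thetaell}) shows that the completion
\[
\widehat Z(\tau;z):=Z(\tau;z)+\frac{\im(z)}{\im(\tau)}
\]
is periodic with respect to $\Z\tau+\Z$ and satisfies $\widehat Z(\gamma\tau;z/J)=J\widehat Z(\tau;z)$. It is also odd in $z$.

We normalize the \emph{residue} of a function at $z_s$ to be the coefficient of $(2\pi i(z-z_s))^{-1}$. The poles of $Z_d$, for $d>0$, are then simple, lie at the $z_s$ with $ds\in\Z^2$, and have residue $1/d$. For the rest of this section, $\D$ may be any finite set of positive integers which is closed under taking divisors.

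\begin{proposition}\label{prop:wt1}
For a function $F$, the following are equivalent:
\begin{itemize}
\item[(i)] It is a meromorphic Jacobi form of weight one and index zero. Its poles are simple, lie among the $z_s$ with $s$ of order in $\D$, and have residues independent of $\tau$.
\item[(ii)] We have $F=\sum_{d\in\D}\alpha_dZ_d$ for constants $\alpha_d$ with $\sum_{d\in\D}d\alpha_d=0$.
\end{itemize}
The $\alpha_d$ are determined by $F$.
\end{proposition}

\begin{proof}
If (ii) holds, then $F(z)=\sum\alpha_d\widehat Z(dz)$, and (i) follows.

Conversely, assume (i), and let $\nu(s)$ be the residue of $F$ at $z_s$. Since $F$ has weight one and index zero, the differential $F\,dz$ on $\C/(\Z\tau+\Z)$ is invariant under $\SL_2(\Z)$. As the residues do not depend on $\tau$, this gives $\nu(s\gamma)=\nu(s)$. So $\nu(s)=\nu_N$ depends only on the order $N$ of $s$. The triangular system
\[
\nu_N=\sum_{d\in\D,\ N\mid d}\frac{\alpha_d}{d}\qquad(N\in\D)
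\]
has a unique solution, and for this solution $G:=\sum\alpha_dZ_d$ has the same residues as $F$. The residues of an elliptic function sum to zero, so
\[
0=\sum_{s\in(\Q/\Z)^2}\nu(s)=\sum_{d\in\D}d^2\cdot\frac{\alpha_d}d.
\]
Hence $G$ is elliptic, and $F-G$ is an elliptic function without poles. It is therefore independent of $z$. It is also odd in $z$, since it has weight one, and so it vanishes.
\end{proof}

We next determine when such a function vanishes at torsion points.

\begin{proposition}\label{prop:vanish}
Let $F$ be as in Proposition \ref{prop:wt1}, and let $r\notin\D$ be a positive integer. For $m\in\Z/r\Z$, let $\beta(m)$ be the sum of the $\alpha_d$ with $d\equiv m\pmod r$. Then the following are equivalent:
\begin{itemize}
\item[(i)] We have $F(\tau;z_s)=0$ for all $\tau$ and all $s\in\frac1r\Z^2$ whose order is not in $\D$.
\item[(ii)] The function $\beta$ is even.
\end{itemize}
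\end{proposition}

\begin{proof}
Let $s$ be as in (i), so that $ds\notin\Z^2$ for all $d\in\D$. By the periodicity of $\widehat Z$,
\begin{equation}\label{eqn:Fvalue}
F(z_s)=\sum_{d\in\D}\alpha_d\widehat Z(dz_s)=\sum_{\substack{m\in\Z/r\Z\\ ms\notin\Z^2}}\beta(m)\widehat Z(mz_s).
\end{equation}
Since $\widehat Z$ is odd, this vanishes if $\beta$ is even.

Conversely, suppose that (\ref{eqn:Fvalue}) vanishes for $s=(0,1/r)$, and define $\widehat\beta(h):=\sum_m\beta(m)e(hm/r)$. Taking the coefficient of $q^n$ by means of (\ref{eqn:Zexp}), we find for all $n\geq1$ that
\[
\sum_{h\mid n}\left(\widehat\beta(h)-\widehat\beta(-h)\right)=0.
\]
By M\"obius inversion $\widehat\beta$ is even, and hence so is $\beta$.
\end{proof}

\section{Classification of the unitary forms of slow growth}\label{sec:class}

We now prove our two classification theorems. For $r=\kappa-b>0$, set
\[
\Theta:=\frac{\theta_b\theta_\kappa}{\theta_r}.
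\]
By (\ref{eqn:thetamod}) and (\ref{eqn:thetaell}), this is a meromorphic Jacobi form of weight $-1$ and index $\frac12(b^2+\kappa^2-r^2)=t$. The signs in (\ref{eqn:thetaell}) cancel because $b+\kappa-r$ is even.

An integer which divides two of $b$, $\kappa$, and $r$ divides the third. Consequently, $\Theta$ has a simple zero at $z_s$ if the order of $s$ lies in $\D$, and it has a simple pole at $z_s$ if the order of $s$ divides $r$ and does not lie in $\D$. It has no other zeros or poles.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\in V(b,\kappa)$ and set $F:=\phi/\Theta$. This is a meromorphic Jacobi form of weight one and index zero, with at most simple poles at the $z_s$ of order in $\D$. We compute its residues.

Suppose first that $s=(x,y)$ and $\kappa s\in\Z^2$. We have $r(z_s+u)=\kappa z_s+(ru-bz_s)$. Applying (\ref{eqn:thetaell}) with $(\lambda,\mu)=\kappa s$ to both $\theta_r$ and $\theta_\kappa$, we obtain
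\[
F(z_s+u)=e\big(tx(z_s+u)\big)\phi(z_s+u)\cdot\frac1{\theta(\kappa u)}\cdot\frac{\theta(ru-bz_s)}{\theta(bu+bz_s)}.
\]
As $u\to0$, the last factor tends to $-1$ if $bs\notin\Z^2$. If $bs\in\Z^2$, then it tends to $r/b$, again by (\ref{eqn:thetaell}). So the residue of $F$ at $z_s$ is $-\phi_s/\kappa$ in the first case and $r\phi_s/t$ in the second. Interchanging $b$ and $\kappa$ replaces $r$ by $-r$ and $F$ by $-F$. Hence the same calculation gives the residue $\phi_s/b$ if $bs\in\Z^2$ and $\kappa s\notin\Z^2$.

All of these residues are constant by Lemma \ref{lem:const}, applied with $N=b$ and with $N=\kappa$. Proposition \ref{prop:wt1} now yields (\ref{eqn:main}), condition (i), and the uniqueness of the $\alpha_d$. Since $\phi$ is holomorphic, $F$ vanishes at the poles of $\Theta$. If $r\nmid b$, then $r\notin\D$, and Proposition \ref{prop:vanish} gives condition (ii).

Conversely, suppose that the $\alpha_d$ satisfy (i) and (ii), and define $F:=\sum\alpha_dZ_d$ and $\phi:=\Theta F$. By Proposition \ref{prop:wt1}, $\phi$ is a meromorphic Jacobi form of weight zero and index $t$. The poles of $F$ are cancelled by zeros of $\Theta$. If $r\mid b$, then $\Theta$ has no poles. If $r\nmid b$, then its poles are cancelled by zeros of $F$, according to Proposition \ref{prop:vanish}. Thus $\phi$ has no poles. For irrational $y$, Lemma \ref{lem:thetagrowth} gives
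\[
\phi_{(x,y)}=O\left(|q|^{B(bx)+B(\kappa x)-B(rx)}\right).
\]
The exponent is zero if $bx\in\Z$ or $\kappa x\in\Z$, because $r=\kappa-b$. Hence $\phi\in V(b,\kappa)$ by Lemma \ref{lem:growth}.

Finally, we let $q\to0$ in (\ref{eqn:main}). Using (\ref{eqn:theta}) and (\ref{eqn:Zexp}), we obtain
\begin{equation}\label{eqn:q0}
\sum_{\ell}a(0,\ell)\zeta^{\ell+b}=\frac{(1-\zeta^b)(1-\zeta^\kappa)}{1-\zeta^r}\sum_{d\in\D}\alpha_d\left(\frac12+\frac{\zeta^d}{1-\zeta^d}\right).
\end{equation}
Since $\phi$ is even in $z$, the constant term gives $a(0,b)=a(0,-b)=\frac12\sum\alpha_d$.
\end{proof}

\begin{remark}
The first half of the proof uses only that $\phi_s$ is constant for $s\in\frac1b\Z^2\cup\frac1\kappa\Z^2$. So Theorem \ref{thm:main} is unchanged if slow growth is defined by the constancy of these specializations, as in \cite[\S3]{KQ}.
\end{remark}

\begin{corollary}\label{cor:dim}
Suppose that $b<\kappa$. If $r\mid b$, then $\dim V(b,\kappa)=|\D|-1$. Otherwise $\dim V(b,\kappa)=|\D|-1-R$, where $R$ is the number of two-element subsets $\{m,-m\}$ of $\Z/r\Z$ which meet the image of $\D$.
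\end{corollary}

\begin{proof}
If $r\nmid b$, then condition (ii) consists of $R$ non-trivial equations in disjoint sets of unknowns. Condition (i) is independent of these, since the coefficients of $Z_b-Z_\kappa$ satisfy (ii) but not (i).
\end{proof}

We turn to the case $b=\kappa$, in which double poles appear. Let $\wp$ be the Weierstrass function, normalized so that $\wp(\tau;z)=(2\pi iz)^{-2}+O(z^2)$. It is a meromorphic Jacobi form of weight two and index zero. It equals $-\frac1{2\pi i}\partial_zZ+\frac1{12}E_2$, where $E_2=1+O(q)$ is the quasi-modular Eisenstein series.

\begin{proof}[Proof of Theorem \ref{thm:six}]
The equality $U_{b^2,b}=V(b,b)$ follows from Lemma \ref{lem:const} (i). Let $S:=(\frac1b\Z/\Z)^2$. For $\phi\in V(b,b)$, the function $\Psi:=\phi/\theta_b^2$ is a meromorphic Jacobi form of weight two and index zero. Its poles lie among the $z_s$ with $s\in S$, and by (\ref{eqn:thetaell}) we have, as $u\to0$,
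\[
\Psi(z_s+u)=\frac{e\left(tx^2\tau+2txu\right)\phi(z_s+u)}{\theta(bu)^2}=\frac{g_s(\tau)}{(2\pi iu)^2}+\frac{f_s(\tau)}{2\pi iu}+O(1),
\]
where
\begin{gather*}
b^2g_s=\sum_{n,\ell}a(n,\ell)e(\ell y)q^{n+\ell x+tx^2},\\
b^2f_s=\sum_{n,\ell}(\ell+2tx)a(n,\ell)e(\ell y)q^{n+\ell x+tx^2}.
\end{gather*}
These functions are bounded, and the modularity of $\Psi$ gives
\begin{equation}\label{eqn:family}
g_s(\gamma\tau)=g_{s\gamma}(\tau),\qquad f_s(\gamma\tau)=Jf_{s\gamma}(\tau).
\end{equation}
The orbits of $\SL_2(\Z)$ on $S$ are represented by the points $(0,1/N)$ with $N\mid b$, and their stabilizers are the groups $\Gamma_1(N)$. Evaluation at these points therefore identifies the families of bounded holomorphic functions satisfying (\ref{eqn:family}) with $\bigoplus_{N\mid b}(\C\oplus M_1(\Gamma_1(N)))$. Up to non-zero constant factors, the map in the theorem is thus $\phi\mapsto(g_s,f_s)_{s\in S}$.

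If all $g_s$ and $f_s$ vanish, then $\Psi$ is independent of $z$. It is bounded, as we see by taking $z$ real and irrational. So $\Psi\in M_2(\SL_2(\Z))=\{0\}$, and the map is injective.

Conversely, given such a family, define
\[
\Psi(z):=\sum_{s\in S}\left(g_s\wp(z-z_s)+f_s\widehat Z(z-z_s)\right).
\]
This transforms with weight two and index zero. Taking $\gamma=-1$ in (\ref{eqn:family}) gives $f_{-s}=-f_s$, so $\sum_sf_s=0$. Hence the terms $\im(z)/\im(\tau)$ cancel, and $\Psi$ is meromorphic with the prescribed principal parts. The function $\phi:=\theta_b^2\Psi$ has no poles. By Lemma \ref{lem:thetagrowth}, $\phi_{(x,y)}$ is bounded whenever $bx\in\Z$ and $y$ is irrational. So $\phi\in V(b,b)$ by Lemma \ref{lem:growth}, and the map is surjective.
\end{proof}

For $b=1,\dots,7$, Theorem \ref{thm:six} gives the dimensions $1,2,3,4,4,7,5$. These agree with the values computed in \cite{KQ}.

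\section{Landau--Ginzburg models and minimal models}\label{sec:LG}

In this section, we identify the forms of Theorem \ref{thm:main} with known elliptic genera. For non-zero integers $d$ and $d'$ with $d+d'=r$, define
\[
\Phi_{d,d'}:=\frac{\theta_{\kappa-d}\,\theta_{\kappa-d'}}{\theta_d\,\theta_{d'}}.
\]
If $d/\kappa$ and $d'/\kappa$ are the weights of a Landau--Ginzburg model in two variables, then this is Witten's formula \cite{Wit} for its unwrapped elliptic genus.

\begin{lemma}\label{lem:LG}
We have $\Phi_{d,d'}=\Theta\cdot\left(Z_d+Z_{d'}+Z_b-Z_\kappa\right)$. If $d,d'\in\D$, then $\Phi_{d,d'}$ belongs to $V(b,\kappa)$ and has $a(0,b)=1$.
\end{lemma}

\begin{proof}
We use the classical identity
\[
Z(u)+Z(v)+Z(w)-Z(u+v+w)=\frac{\theta(u+v)\theta(v+w)\theta(w+u)}{\theta(u)\theta(v)\theta(w)\theta(u+v+w)}.
\]
To verify it, note that for generic $v$ and $w$ both sides are elliptic in $u$, have simple poles only at $u=0$ and $u=-v-w$, have residue one at $u=0$, and vanish at $u=-v$. Taking $(u,v,w)=(dz,d'z,bz)$ gives the first claim. The second follows from Theorem \ref{thm:main}, since $d'\equiv-d$ and $\kappa\equiv b\pmod r$.
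\end{proof}

\subsection{Central charges}

\begin{proof}[Proof of Theorem \ref{thm:charges}]
Suppose that $\phi\in V(b,\kappa)$ and $a(0,b)\neq0$. Lemma \ref{lem:const} (i) with $N=b$ gives $b\leq\kappa$, so $c\leq6$. Assume that $c<6$, and set $w:=r/\kappa=1-c/6$. If $r\mid b$, then $1/w$ is an integer, and (\ref{eqn:charges}) holds with $i=j=2/w$ and $\delta=0$.

Now let $r\nmid b$. We claim that there are $d,d'\in\D$, possibly equal, with $d+d'=nr$ for some integer $n$. Otherwise, whenever a class $m$ modulo $r$ meets $\D$, the class $-m$ does not. Condition (ii) of Theorem \ref{thm:main} then makes the sum of the $\alpha_d$ over each class zero, which contradicts $a(0,b)\neq0$. Thus
\[
w=\frac d{n\kappa}+\frac{d'}{n\kappa}.
\]
The first summand has the form $1/i$ if $d\mid\kappa$, and the form $(1-w)/i$ if $d\mid b$, where $i$ is a positive integer. The same applies to the second. After possibly interchanging $d$ and $d'$, we therefore have
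\begin{equation}\label{eqn:three}
w=\frac1i+\frac1j,\qquad w=\frac{1-w}i+\frac1j,\qquad\text{or}\qquad w=\frac{1-w}i+\frac{1-w}j.
\end{equation}
Solving for $w$ gives (\ref{eqn:charges}) with $\delta=0$, $j$, and $i+j$, respectively.

Conversely, suppose that $c>0$ satisfies (\ref{eqn:charges}), and choose $b$ and $\kappa$ divisible by $ij$ with $6b/\kappa=c$. Multiplying the corresponding equation in (\ref{eqn:three}) by $\kappa$ expresses $r$ as a sum of two elements of $\D$. Lemma \ref{lem:LG} then supplies the required form. For $c=6$ we may take $12\theta^2\wp=\zeta^{-1}+10+\zeta+O(q)$, which lies in $V(1,1)$.

It remains to describe the set of values. For each of the three choices of $\delta$, the number $w=(i+j)/(ij+\delta)$ is non-increasing in $i$ and in $j$. Any sequence of distinct values has a subsequence along which the choice of $\delta$ is fixed and both $i$ and $j$ are non-decreasing. Along it $c$ increases, so the set is well-ordered. Moreover, at least one of $i$ and $j$ tends to infinity, so $w$ tends to $0$ or to the reciprocal of a positive integer. This limit is less than one, since $w$ decreases and $c>0$. All such limits occur already for $\delta=0$.
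\end{proof}

\subsection{The minimal models}

The unwrapped elliptic genera of the minimal models are the functions $\Phi_{d,d'}$ for which $d$, $d'$, and $\kappa$ are positive integers in the ratios of Table \ref{tab:ADE}. See \cite{DY,Wit} and \cite[\S3.2]{BBCHK}. Note that in each row both $d$ and $d'$ lie in $\D$.

\begin{table}[ht]
\centering
\caption{Weights of the minimal models\label{tab:ADE}}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
type&$d/\kappa$&$d'/\kappa$&$b/\kappa$\\
\hline
$A_n$, $n\geq2$&$\frac1{n+1}$&$\frac12$&$\frac{n-1}{2n+2}$\\
$D_n$, $n\geq4$&$\frac1{n-1}$&$\frac{n-2}{2n-2}$&$\frac{n-2}{2n-2}$\\
$E_6$&$\frac14$&$\frac13$&$\frac5{12}$\\
$E_7$&$\frac29$&$\frac13$&$\frac49$\\
$E_8$&$\frac15$&$\frac13$&$\frac7{15}$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:ADE} (i)]
The hypothesis means that $b<\kappa/2<r$. So $r\nmid b$, and every element of $\D$ other than $\kappa$ lies strictly between $0$ and $r$. The only two elements of $\D$ which are congruent modulo $r$ are thus $b$ and $\kappa$. It follows that the map $(\alpha_d)\mapsto\beta$ of Proposition \ref{prop:vanish} is injective on the solutions of $\sum d\alpha_d=0$.

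By Theorem \ref{thm:main}, this embeds $V(b,\kappa)$ into the space of even functions on $\Z/r\Z$ supported on the image of $\D$. A basis of that space is given by the indicator functions of the sets $\{d,d'\}$, where
\[
d,d'\in\D,\qquad d\leq d',\qquad d+d'=r.
\]
By Lemma \ref{lem:LG}, the form $\Phi_{d,d'}$ maps to a non-zero multiple of this indicator function. So these $\Phi_{d,d'}$ form a basis of $V(b,\kappa)$.

We must show that each such pair appears in Table \ref{tab:ADE}. We have $r/2\leq d'<r$, so $\kappa/4<d'<\kappa$ and $d'>b/2$. Since $d'$ divides $b$ or $\kappa$, there are three cases.

\begin{enumerate}
\item If $d'=\kappa/2$, then $\kappa=2b+2d$. Hence $d\in\D$ implies that $d\mid\kappa$. As $d<\kappa/2$, this is type $A_n$ with $n\geq2$.
\item If $d'=b$, then $\kappa=2b+d$, and again $d\mid\kappa$. As $d\leq b$, this is type $D_n$ with $n\geq4$.
\item If $d'=\kappa/3$, then $\kappa/6<d\leq\kappa/3$, and $d$ divides $\kappa$ or $b+d=2\kappa/3$. So $d/\kappa$ is $\frac13$, $\frac14$, $\frac29$, or $\frac15$. These are the types $D_4$, $E_6$, $E_7$, and $E_8$.\qedhere
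\end{enumerate}
\end{proof}

\subsection{Slow growth without unitarity}

Our counterexamples to the conjecture come from the following family.

\begin{proposition}\label{prop:counter}
Let $b=mm'$ with $m$ and $m'$ coprime positive integers, and let $t=b(2b+1)$. Then
\[
\psi_{m,m'}:=\frac{\theta_{2b}\,\theta_{m+m'}}{\theta_m\,\theta_{m'}}
\]
belongs to $U_{t,b}$ and has $a(0,b)=1$. For fixed $b$, the $\psi_{m,m'}$ with $m<m'$ are linearly independent.
\end{proposition}

\begin{proof}
Write $\psi=\psi_{m,m'}$. By (\ref{eqn:thetamod}) and (\ref{eqn:thetaell}), it has weight zero and index $2b^2+mm'=t$. At the lattice points, its numerator and denominator both vanish to order two. The other zeros of the denominator are simple and are zeros of $\theta_{2b}$. So $\psi$ has no poles.

For irrational $y$, Lemma \ref{lem:thetagrowth} gives $\psi_{(x,y)}=O(|q|^{\rho(x)})$ with
\[
\rho(x):=B(2bx)+B(mx+m'x)-B(mx)-B(m'x).
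\]
Put $u:=\{mx\}$, $u':=\{m'x\}$, and $v:=\|2bx\|$. The last three terms add up to $uu'$ if $u+u'\leq1$, and to $(1-u)(1-u')$ otherwise. In both cases they contribute at least $\|mx\|\,\|m'x\|$. Since $v\leq2m'\|mx\|$ and $v\leq2m\|m'x\|$, we obtain
\[
\rho(x)\geq\frac{v^2-v}2+\frac{v^2}{4b}\geq-\frac{b}{4(2b+1)}=-\frac{b^2}{4t}.
\]
If $x\in\frac1b\Z$, then $v=0$ and $\rho(x)\geq0$. So $\psi$ is a $b$-regular weak Jacobi form by Lemma \ref{lem:growth}. The same lemma with $x=-\ell/(2t)$, together with (\ref{eqn:square}), shows that $\ell^2-4tn\leq b^2$ whenever $a(n,\ell)\neq0$. Hence $\psi\in U_{t,b}$.

The coefficient of $q^0$ in $\psi$ is
\[
\zeta^{-b}\left(1-\zeta^{2b}\right)\left(1+\frac{\zeta^m}{1-\zeta^m}+\frac{\zeta^{m'}}{1-\zeta^{m'}}\right),
\]
so $a(0,\pm b)=1$. If $m<m'$ and $0<h<\sqrt b$, then $a(0,h-b)$ equals one if $m\mid h$ and zero otherwise. As $h$ runs through the possible values of $m$, these coefficients form a unitriangular matrix. This proves the independence.
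\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADE} (ii)]
Suppose that $t$ is squarefree. Then there are no non-zero old forms of index $t$, since replacing $z$ by $pz$ multiplies the index by $p^2$.

Consider any entry of Table \ref{tab:ADE} of index $t$, whatever its central charge. The integers $d$, $d'$, and $\kappa$ have no common factor, since its square would divide $t$. In types $A$ and $D$ we have $d\mid 2d'$, and $\kappa$ is $2d'$ or $2d'+d$, respectively. So $d$ and $d'$ are coprime, and $d\leq2$. The index is then one of
\[
2d'(d'-1),\qquad 2d'(d'-2),\qquad d'(2d'+1),\qquad d'(2d'+2).
\]
In type $E$ it is $60$, $36$, or $105$. Hence at most five unwrapped genera of minimal models have index $t$. For $t=78$ there is just one, namely the genus $\psi_{1,6}$ of type $D_{14}$. By Proposition \ref{prop:counter}, the function $\psi_{2,3}=\theta_5\theta_{12}/(\theta_2\theta_3)$ lies in $U_{78,6}$ and is not a multiple of it.

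More generally, suppose that $b$ has $k\geq1$ prime factors and that $b(2b+1)$ is squarefree. Then Proposition \ref{prop:counter} shows that the codimension in question is at least $2^{k-1}-5$. It remains to see that $k$ can be arbitrarily large.

Let $P$ be any odd squarefree integer, and consider $b=Pn$ with $n\equiv1\pmod{2P}$ and $1\leq n\leq X$. If $p^2\mid b(2b+1)$ for a prime $p$, then $p\nmid2P$, we have $p^2\leq2PX+1$, and $n$ lies in one of two classes modulo $p^2$. The number of such $n$ is at most
\[
\frac X{2P}\sum_{p\geq3}\frac2{p^2}+O_P\left(\sqrt X\right).
\]
The sum over $p$ is less than $1/2$. So for large $X$ some admissible $n$ makes $b(2b+1)$ squarefree, which completes the proof.
\end{proof}

\begin{remark}
The indices in the last paragraph are odd. So the conjecture also fails if rescalings of forms of half-integral index are counted as old. An explicit example is $\psi_{3,5}\in U_{465,15}$.
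\end{remark}

\section{Slow growth and marginal operators}\label{sec:moduli}

In this section, we prove Theorem \ref{thm:moduli}. The exceptional form is
\begin{equation}\label{eqn:phistar}
\phi_*(\tau;z):=\frac13\sum_{s\in\left(\frac13\Z/\Z\right)^2}\left(\frac{\theta(2z+z_s)\theta(2z-z_s)}{\theta(z+z_s)\theta(z-z_s)}\right)^2.
\end{equation}

\begin{proposition}\label{prop:phistar}
We have $\phi_*\in V(2,3)$ and $\phi_*=\zeta^{-2}+6+\zeta^2+O(q)$.
\end{proposition}

\begin{proof}
By (\ref{eqn:thetaell}), each summand depends only on $s$ modulo $\Z^2$ and obeys the elliptic transformation law of index six. By (\ref{eqn:thetamod}), the summands are permuted by $\SL_2(\Z)$. They have no poles, since $3z_s$ is a lattice point and so the numerator vanishes at $z=\pm z_s$ to the same order as the denominator.

Let $y$ be irrational and $3x\in\Z$. By Lemma \ref{lem:thetagrowth}, the summand with $s=(x',y')$ contributes $O(|q|^{2\rho})$ to $(\phi_*)_{(x,y)}$, where
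\[
\rho=B(2x+x')+B(2x-x')-B(x+x')-B(x-x').
\]
This is zero because $2x\equiv-x\pmod1$. Thus $\phi_*$ is a $3$-regular weak Jacobi form, and Lemma \ref{lem:const} (i) shows that its terms have polarity at most four. By (\ref{eqn:square}), they therefore satisfy $n+\ell x+6x^2\geq-\frac16$ for all $x$. For $x\in\frac12\Z$ the left-hand side lies in $\frac12\Z$, so it is non-negative. Hence $\phi_*$ is also $2$-regular.

Finally, let $q\to0$. The summand with $s=0$ tends to $(\zeta^{-1}+2+\zeta)^2$. The two with $s=(0,\pm\frac13)$ tend to $(\zeta^{-1}-1+\zeta)^2$, and the other six tend to one. Adding these gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
We may assume that $a(0,b)\neq0$, so that $b\leq\kappa$. If $\kappa=b$ or $\kappa=2b$, then $a(0,-b)$ is one of the terms of $M(\phi)$, and the claim is clear. The remaining cases with $r\mid b$ are those with $c=6k/(k+1)$ and $k=b/r\geq2$, which are excluded. So we may assume that $g:=\gcd(b,\kappa)$ is a proper divisor of $r$.

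Define numbers $N_h$ by
\[
\sum_{h\geq0}N_h\zeta^h:=\frac1{1-\zeta^b}\sum_\ell a(0,\ell)\zeta^{\ell+b}.
\]
Then $N_h\geq0$ for all $h$, and $N_r=M(\phi)$. On the other hand, (\ref{eqn:q0}) gives
\[
\sum_{h\geq0}N_h\zeta^h=\frac{1-\zeta^\kappa}{1-\zeta^r}\left(a(0,b)+\sum_{h\geq1}\zeta^h\sum_{d\in\D,\ d\mid h}\alpha_d\right).
\]
Since $g<r<\kappa$, we read off that
\[
N_g=\sum_{d\mid g}\alpha_d,\qquad N_r=a(0,b)+\sum_{d\in\D,\ d\mid r}\alpha_d.
\]
An element of $\D$ divides $r$ if and only if it divides $g$. Therefore
\[
M(\phi)=a(0,b)+N_g\geq a(0,b).
\]

The assertion about $\phi_*$ follows from Proposition \ref{prop:phistar}, because $\kappa-Lb=3-2L$ is odd for every $L$.
\end{proof}

We conclude with the physical interpretation of $\phi_*$. Consider the Landau--Ginzburg model with superpotential $X_1^3+X_2^3+X_3^3+X_4^3$, which is the product of four $A_2$ minimal models. Take its orbifold by the group generated by $\operatorname{diag}(\omega,\omega,\omega^2,\omega^2)$, where $\omega=e(1/3)$. The standard formula for the elliptic genus of such an orbifold \cite{BH}, unwrapped with $\kappa=3$, is (\ref{eqn:phistar}).

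The vanishing of $M(\phi_*)$ is not caused by cancellation. By the rules of \cite{Vafa}, the orbifold has eight Ramond ground states. Six come from the invariant monomials $1$, $X_iX_j$ with $i\leq2<j$, and $X_1X_2X_3X_4$, and one comes from each twisted sector. This accounts exactly for $\zeta^{-2}+6+\zeta^2$. Their charges are $0$ and $\pm\frac23$, whereas a modulus of twist $L$ requires charge $1-\frac{2L}3$. So this seed has slow growth and no single-trace twisted modulus. By Theorem \ref{thm:moduli}, among seeds whose ground states have equal left and right charges, this can happen only at limit points of the set in Theorem \ref{thm:charges}.

\begin{thebibliography}{99}

\bibitem{BBCHK}
A. Belin, N. Benjamin, A. Castro, S. Harrison, and C. Keller,
{\it $\mathcal N=2$ minimal models: a holographic needle in a symmetric orbifold haystack,}
SciPost Phys. {\bf 8} (2020), 084.

\bibitem{BCKM1}
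A. Belin, A. Castro, C. Keller, and B. M\"uhlmann,
{\it The holographic landscape of symmetric product orbifolds,}
J. High Energy Phys. {\bf 01} (2020), 111.

\bibitem{BCKM2}
A. Belin, A. Castro, C. Keller, and B. M\"uhlmann,
{\it Siegel paramodular forms from exponential lifts: slow versus fast growth,}
arXiv:1910.05353.

\bibitem{BBCH}
N. Benjamin, S. Bintanja, A. Castro, and J. Hollander,
{\it The stranger things of symmetric product orbifold CFTs,}
J. High Energy Phys. {\bf 11} (2022), 054.

\bibitem{BKKP}
N. Benjamin, S. Kachru, C. Keller, and N. Paquette,
{\it Emergent space-time and the supersymmetric index,}
J. High Energy Phys. {\bf 05} (2016), 158.

\bibitem{BH}
P. Berglund and M. Henningson,
{\it Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus,}
Nucl. Phys. B {\bf 433} (1995), 311--332.

\bibitem{dB}
J. de Boer,
{\it Large $N$ elliptic genus and AdS/CFT correspondence,}
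J. High Energy Phys. {\bf 05} (1999), 017.

\bibitem{BFK}
W. Boucher, D. Friedan, and A. Kent,
{\it Determinant formulae and unitarity for the $N=2$ superconformal algebras in two dimensions or exact results on string compactification,}
Phys. Lett. B {\bf 172} (1986), 316--322.

\bibitem{BDR}
K. Bringmann, J. Duncan, and L. Rolen,
{\it Maass--Jacobi Poincar\'e series and Mathieu moonshine,}
Adv. Math. {\bf 281} (2015), 248--278.

\bibitem{CIZ}
A. Cappelli, C. Itzykson, and J.-B. Zuber,
{\it The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories,}
Comm. Math. Phys. {\bf 113} (1987), 1--26.

\bibitem{DMZ}
A. Dabholkar, S. Murthy, and D. Zagier,
{\it Quantum black holes, wall crossing, and mock modular forms,}
arXiv:1208.4074.

\bibitem{DY}
P. Di Francesco and S. Yankielowicz,
{\it Ramond sector characters and $N=2$ Landau--Ginzburg models,}
Nucl. Phys. B {\bf 409} (1993), 186--210.

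\bibitem{DMVV}
R. Dijkgraaf, G. Moore, E. Verlinde, and H. Verlinde,
{\it Elliptic genera of symmetric products and second quantized strings,}
Comm. Math. Phys. {\bf 185} (1997), 197--209.

\bibitem{EZ}
M. Eichler and D. Zagier,
{\it The theory of Jacobi forms,}
Birkh\"auser, Boston, 1985.

\bibitem{GSZ}
V. Gritsenko, N.-P. Skoruppa, and D. Zagier,
{\it Theta blocks,}
J. Eur. Math. Soc. {\bf 28} (2026), 113--169.

\bibitem{KQ}
C. Keller and J. Quinones,
{\it On the space of slow growing weak Jacobi forms,}
arXiv:2011.02611.

\bibitem{Vafa}
C. Vafa,
{\it String vacua and orbifoldized LG models,}
Modern Phys. Lett. A {\bf 4} (1989), 1169--1185.

\bibitem{Weil}
A. Weil,
{\it Elliptic functions according to Eisenstein and Kronecker,}
Springer-Verlag, Berlin, 1976.

\bibitem{Wit}
E. Witten,
{\it On the Landau--Ginzburg description of $N=2$ minimal models,}
Internat. J. Modern Phys. A {\bf 9} (1994), 4783--4800.

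\end{thebibliography}

\end{document}
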